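# Lagrangian tori in Milnor fibres from the hypersurface $xyz=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating proved that the Milnor fibre of every non-simple isolated hypersurface singularity in three variables contains an exact Lagrangian torus that is primitive in homology and has vanishing Maslov class. We give a short proof. We start with the torus $|x|=|y|=|z|=1$ in $xyz=1$ and carry it into the Milnor fibre by Moser's argument and a weighted rescaling. The same proof gives tori in higher dimensions.

## 1. Introduction

Let $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$, $n\ge2$, have an isolated critical point. Its Milnor fibre is $M_f=f^{-1}(\varepsilon)\cap B$, where $B$ is a small closed round ball about $0$ and $\varepsilon\neq0$ is small relative to $B$. It carries the restriction of the standard Liouville form $\frac12\sum(x_j\,dy_j-y_j\,dx_j)$.

Homology has integer coefficients. A class is *primitive* if it is not of the form $k\beta$ with $k\ge2$. In particular, a primitive class is nonzero.

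**Theorem A** (Keating [Ke, Theorem 5.7]). *The Milnor fibre of any non-simple isolated hypersurface singularity in three variables contains an embedded exact Lagrangian torus that is primitive in homology and has vanishing Maslov class.*

### Previous work

The known constructions begin with a description of the whole Milnor fibre of $T_{p,q,r}=x^p+y^q+z^r+axyz$.

- Keating [Ke] builds a Lefschetz fibration on it, using A'Campo's divides, a deformation tracked by computer, and sequences of mutations. Her torus is a surgery of two vanishing spheres.
- Vianna [Vi] obtains infinitely many exact tori in the three cases $1/p+1/q+1/r=1$ from almost toric fibrations of del Pezzo surfaces. Hacking and Keating [HK] give almost toric models in a more general setting.
- Capovilla-Searle [CS] obtains infinitely many tori from Weinstein handle diagrams and Lagrangian fillings. See also [STW].
- The most explicit construction is due to Kasuya, Kodama, Mitsumatsu and Mori [KKMM]. They take $a$ large and deform the whole fibre, by cut-off functions and estimates, until a moment map restricts to a Lagrangian torus fibration. Its central fibre is the torus $|x|=|y|=|z|$ in a level set of $xyz$.

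These results say more about $T_{p,q,r}$ than Theorem A needs. To deduce Theorem A from them, one adds independence of the Milnor fibre from $a$ and from coordinates, adjacency to a parabolic singularity [Du], and a symplectic embedding theorem for adjacencies with control of homology.

### What is new

Our proof needs no description of any Milnor fibre. It uses no fibration by tori, Lefschetz fibration, vanishing cycles or surgery, and no explicit estimates.

We check the three required properties on a compact piece of $xyz=1$, where they are immediate. Among weighted homogeneous polynomials, having such a torus in a fibre is an open condition. Proposition 4 shows that the torus passes to limits with an isolated singularity, even after adding terms of higher weight. We apply this one proposition twice: first in an open-and-closed argument, and then to $f$ itself.

The argument works in all dimensions.

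**Theorem B.** *Give $z_0,\dots,z_n$ positive integer weights $w_0,\dots,w_n$, and put $d=w_0+\dots+w_n$. Let $f$ be an isolated singularity all of whose Taylor monomials have weight at least $d$. Assume that either*

*(a) all these monomials have weight greater than $d$, or*

*(b) some weighted homogeneous polynomial of degree $d$ has an isolated critical point at $0$.*

*Then $M_f$ contains an embedded exact Lagrangian $n$-torus that is primitive in homology and has vanishing Maslov class.*

Theorem B covers every weighted homogeneous isolated singularity of degree at least the sum of the weights, such as $\sum z_j^{a_j}$ with $\sum 1/a_j\le1$. To my knowledge it has not been stated before for $n>2$. The higher-dimensional Lagrangians in [Ke] are copies of $S^1\times S^{n-1}$. We do not address the Floer-theoretic or mirror symmetry results of [Ke].

The idea of letting $xyz$ dominate is familiar from large complex structure limits and is central to [KKMM]. Lemmas 2 and 3 are standard arguments about Stein domains (compare [CE]), and the inward correction of the Moser field in Lemma 2 also appears in [Ke, §5.4]. Proposition 4 is a variant of the usual adjacency argument. All are proved here, and no lemma of [Ke] is assumed. The only input from classification is Arnold's criterion for recognising ADE singularities, stated in §4.

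## 2. Good fibres

A *ball* is a set $B=\{\rho\le1\}$ with $\rho=|A|^2$, where $A$ is a polynomial automorphism of $\mathbb C^{n+1}$ fixing $0$. Only linear maps and one quadratic shear will be needed.

Let $g$ be holomorphic near $B$. If $c$ is a regular value of both $g|_B$ and $g|_{\partial B}$, we call
$$W=g^{-1}(c)\cap B$$
a *regular fibre*. It is a compact complex manifold with boundary. It has a holomorphic volume form $\Omega$, defined by $dg\wedge\Omega=dz_0\wedge\dots\wedge dz_n$.

A *potential* on $W$ is a smooth strictly plurisubharmonic function $\varphi$ that is constant on $\partial W$ and has positive outward derivative there. An example is $\rho|_W$. Convex combinations of potentials are potentials.

Put $\theta_\varphi=-\frac14\,d\varphi\circ J$. Then $d\theta_\varphi$ is a Kähler form. The Liouville field $Z$, defined by $\iota_Zd\theta_\varphi=\theta_\varphi$, equals $\frac14\nabla\varphi$, so it points outwards along $\partial W$. For a round ball, the potential $|z|^2$ gives the standard Liouville form.

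**Definition.** An embedded $n$-torus $T$ in the interior of $W$ is *good for $\varphi$* if:

1. $\theta_\varphi|_T$ is exact;
2. $\Omega|_T=a\cdot\mathrm{vol}_T$ for a real volume form $\mathrm{vol}_T$ and a null-homotopic map $a:T\to\mathbb C^*$;
3. $[T]$ is primitive in $H_n(W)$.

A fibre is *good* if it is regular and contains a good torus for some potential.

Condition 1 says that $T$ is an exact Lagrangian, which forces $\Omega|_T$ to be nowhere zero. Condition 2 says that its Maslov class $2[a]\in H^1(T)$ vanishes. A Milnor fibre is simply connected for $n\geq 2$ [Mi], so there the Maslov class does not depend on the choice of volume form.

Goodness is preserved by polynomial automorphisms fixing $0$, and by multiplying $g$ and $c$ by the same nonzero constant. Indeed, a polynomial automorphism has constant Jacobian, so both operations only multiply $\Omega$ by a constant.

**Lemma 1 (the model).** *The fibre $W=\{z_0\cdots z_n=1\}\cap\{|z|^2\le n+2\}$ is good.*

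*Proof.* Write $z_j=e^{s_j+i\alpha_j}$. The hypersurface $z_0\cdots z_n=1$ is the product of the hyperplane $\sum s_j=0$ and the torus $\sum\alpha_j\equiv0 \pmod{2\pi}$. On this hyperplane, $|z|^2=\sum e^{2s_j}$ is proper and strictly convex. Its only critical point is $s=0$, with value $n+1$. So $W$ is a regular fibre, and it is the product of a convex body and a torus.

Thus $T=\{s=0\}$ generates $H_n(W)\cong\mathbb Z$. The standard Liouville form restricts to $\frac12\sum d\alpha_j=0$ on $T$. Finally,
$$\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}$$
restricts to $i^n\,d\alpha_1\wedge\dots\wedge d\alpha_n$, so we can take $a$ constant. ∎

**Lemma 2 (deformation).** *Let $W_s=g_s^{-1}(c_s)\cap B$, $0\le s\le1$, be regular fibres, with $g_s$ and $c_s$ smooth in $s$. If $W_0$ is good, then $W_1$ contains a good torus for every potential.*

*Proof.* By Ehresmann's theorem for manifolds with boundary, we may identify all the $W_s$ with one smooth manifold $W$. Interpolate linearly from the given potential on $W_0$ to $\rho|_{W_0}$. Then follow the family $\rho|_{W_s}$. Then interpolate linearly from $\rho|_{W_1}$ to the desired potential on $W_1$.

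Each of these stages is a smooth family of Liouville forms $\theta_s$ on $W$, with outward Liouville fields $Z_s$ and accompanying complex structures and volume forms $\Omega_s$. It suffices to carry a good torus $T$ through one such family.

Define $Y_s$ by $\iota_{Y_s}d\theta_s=-\dot\theta_s$. By compactness, there is a constant $K$ such that $X_s=Y_s-KZ_s$ points strictly inwards along $\partial W$ for all $s$. Its flow is therefore an isotopy of embeddings $\Phi_s:W\to W$, $0\le s\le 1$, with $\Phi_0=\mathrm{id}$. Since $\iota_{X_s}d\theta_s=-\dot\theta_s-K\theta_s$, Cartan's formula gives
$$\frac{d}{ds}\bigl(e^{Ks}\Phi_s^*\theta_s\bigr)=e^{Ks}\,\Phi_s^*\,d\bigl(\theta_s(X_s)\bigr).$$
So $e^{Ks}\Phi_s^*\theta_s-\theta_0$ is exact, and $\Phi_s(T)$ is an exact Lagrangian for $\theta_s$.

The forms $(\Phi_s^*\Omega_s)|_T$ are nowhere zero and vary continuously, so condition 2 persists. The homology class of $\Phi_s(T)$ is constant, so condition 3 persists. ∎

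Regularity is an open condition by compactness. Applying Lemma 2 to a line segment of functions gives:

> **Stability.** If $g^{-1}(c)\cap B$ is good, then so is $\tilde g^{-1}(c)\cap B$ for every holomorphic $\tilde g$ sufficiently $C^1$-close to $g$ on $B$.

**Lemma 3 (enlargement).** *Let $E\subset\operatorname{int}B$ be balls. Suppose that $W=g^{-1}(c)\cap E$ is good and $W'=g^{-1}(c)\cap B$ is regular. Then $W'$ is good.*

*Proof.* We first construct a potential that serves for both fibres. Write $E=\{\rho_E\le1\}$ and $B=\{\rho_B\le1\}$. Choose $b<1$ with $\rho_B<b$ on $E$, and then $\kappa>0$ with $\kappa\rho_E<1-b$ on $B$. Put $u=\kappa\rho_E$ and $v=\rho_B-b$. For some $\eta>0$ we have $u-v>\eta$ on $E$ and $v-u>\eta$ on $\partial B$.

Take a smooth convex function $\chi$ with $\chi(r)=|r|$ for $|r|\ge\eta$, and form the smoothed maximum
$$\psi=\tfrac12\bigl(u+v+\chi(u-v)\bigr).$$
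Since $|\chi'|\le1$ and $\chi''\ge0$, the Levi form of $\psi$ is a convex combination of those of $u$ and $v$, plus a nonnegative term. Hence $\psi$ is strictly plurisubharmonic.

Moreover $\psi\ge u$ everywhere, $\psi=u$ near $E$, and $\psi=v$ near $\partial B$. So $\psi$ is a potential on both $W$ and $W'$, and $W=W'\cap\{\psi\le\kappa\}$.

By Lemma 2 for a constant family, $W$ contains a torus $T$ that is good for $\psi$. Conditions 1 and 2 still hold in $W'$.

For condition 3, perturb $\psi$ slightly in $\operatorname{int}W'\setminus W$ to make it Morse there. Critical points of a strictly plurisubharmonic Morse function have index at most the complex dimension [AF, CE]. So, up to homotopy, $W'$ is obtained from $W$ by attaching cells of dimension at most $n$. We get an exact sequence
$$0\to H_n(W)\to H_n(W')\to H_n(W',W)$$
whose last group is free. An injection with torsion-free cokernel preserves primitivity. ∎

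## 3. Proof of Theorem B

We use only the following property of the ball $B$ and the number $\varepsilon$ that define a Milnor fibre.

> **(M)** The number $\varepsilon\ne0$ is a regular value of $f|_B$, and every $c$ with $|c|\le|\varepsilon|$ is a regular value of $f|_{\partial B}$.

It holds for an isolated singularity because $f^{-1}(0)$ is transverse to all small spheres about $0$ [Mi, §2]. By compactness, (M) persists under $C^1$-small changes of $f$ on $B$.

Let $H$ be the finite-dimensional vector space of weighted homogeneous polynomials of degree $d=\sum w_j$. Define
$$G=\{h\in H:\ h^{-1}(c)\cap E\text{ is good for some }c\in\mathbb C\text{ and some ball }E\}.$$
We do not require elements of $G$ to have isolated singularities. By stability, $G$ is open. By Lemma 1, it contains every nonzero multiple of $z_0\cdots z_n$, a monomial of weight exactly $d$.

**Proposition 4.** *Let $f$ be holomorphic near a ball $B$, and let $(f,B,\varepsilon)$ satisfy* (M). *Suppose that the Taylor series of $f$ at $0$ is*
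$$f=f_d+(\text{terms of weight}>d),$$
*where $f_d$ lies in the closure $\overline G$ of $G$ in $H$. Then $f^{-1}(\varepsilon)\cap B$ is good.*

*Proof.* **Perturb.** Choose $h\in G$ so close to $f_d$ that (M) holds for $f+s(h-f_d)$ for all $s\in[0,1]$. Put
$$g=f+(h-f_d)=h+(\text{terms of weight}>d).$$
By Lemma 2 it suffices to show that $g^{-1}(\varepsilon)\cap B$ is good.

The function $g|_B$ has finitely many critical values. Indeed, only finitely many irreducible components of the critical locus meet the compact set $B$, and $g$ is constant on each.

**Rescale.** Choose a good fibre $h^{-1}(c)\cap E$. Here $c\neq0$, because $0\in E$ is a critical point of $h$. For $t>0$ put
$$\sigma_t(z)=(t^{w_0}z_0,\dots,t^{w_n}z_n).$$
As $t\to0$, the functions $g_t=t^{-d}\,g\circ\sigma_t$ converge to $h$ uniformly near $E$, and hence in $C^1$ on $E$. By stability, $g_t^{-1}(c)\cap E$ is good for all small $t$. So is its image under $\sigma_t$, namely
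$$g^{-1}(t^dc)\cap\sigma_t(E).$$

**Enlarge.** Fix such a $t$ for which $\sigma_t(E)\subset\operatorname{int}B$, $|t^dc|<|\varepsilon|$, and $t^dc$ is not a critical value of $g|_B$. By (M) for $g$, the fibre $g^{-1}(t^dc)\cap B$ is regular. By Lemma 3 it is good.

**Move the value.** Join $t^dc$ to $\varepsilon$ by a smooth path in the closed disc of radius $|\varepsilon|$ about $0$, avoiding the critical values of $g|_B$. By (M), all fibres over this path are regular. Lemma 2 shows that $g^{-1}(\varepsilon)\cap B$ is good. ∎

**Corollary 5.** *If some element of $H$ has an isolated critical point at $0$, then $\overline G=H$.*

*Proof.* Let $U\subset H$ be the set of such elements. By homogeneity, $h\in U$ if and only if the partial derivatives of $h$ have no common zero other than $0$. Substituting $z_j=u_j^{w_j}$ turns these derivatives into $n+1$ ordinary homogeneous forms in $n+1$ variables. So $U$ is the set where their resultant, a polynomial on $H$, is nonzero. As $U$ is nonempty, it is dense and connected.

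The set $G\cap U$ is open in $U$. It is nonempty because $G$ is open and nonempty and $U$ is dense.

It is also closed in $U$. Any $h\in U\cap\overline G$ has an isolated singularity, so it satisfies (M) for some $B$ and $\varepsilon$. Proposition 4, with $f=h$, then shows that $h\in G$.

By connectedness $U\subset G$, and hence $\overline G=H$. ∎

*Proof of Theorem B.* In case (a), $f_d=0$ is a limit of nonzero multiples of $z_0\cdots z_n$, so $f_d\in\overline G$. In case (b), $f_d\in\overline G$ by Corollary 5. By Proposition 4, every fibre $f^{-1}(\varepsilon)\cap B$ satisfying (M) is good. In particular $M_f$ is good, and Lemma 2 gives a good torus for the standard potential $|z|^2$. ∎

## 4. Proof of Theorem A

We use the following part of Arnold's classification ([Ar]; see also [GLS, §I.2.4]). An isolated singularity $f(x,y,z)$ is simple in each of these cases:

- **Type A.** Its Hessian at $0$ has rank at least $2$.
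- **Type D.** It is equivalent to $z^2+p(x,y)$, where $p$ has order $3$ and its cubic part is not the cube of a linear form.
- **Type E.** It is equivalent to $z^2+p(x,y)$, where $p$ has order $3$, its cubic part is $y^3$, and at least one of $x^4$, $x^3y$, $x^5$ occurs in $p$.

The next lemma is the classical consequence. We include the proof to show that the coordinate change is global.

**Lemma 6.** *Let $f(x,y,z)$ be a non-simple isolated singularity. After a polynomial automorphism fixing $0$, all monomials of $f$ have weight at least $d$ for one of the following weight systems.*

| weights of $x,y,z$ | their sum $d$ | an isolated singularity of degree $d$ |
|---|---|---|
| $1,1,1$ | $3$ | $x^3+y^3+z^3$ |
| $1,1,2$ | $4$ | $x^4+y^4+z^2$ |
| $1,2,3$ | $6$ | $x^6+y^3+z^2$ |

*Proof.* If the Hessian vanishes, use the weights $(1,1,1)$.

Otherwise it has rank $1$, and after a linear change the quadratic part of $f$ is $z^2$. By the implicit function theorem, $\partial f/\partial z=0$ has a solution $z=\zeta(x,y)$, which vanishes to order at least $2$. Taylor expansion in $z$ about $\zeta$ gives
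$$f=p(x,y)+q(x,y,z)\,(z-\zeta)^2,\qquad q(0)=1,$$
where $p$ has order at least $3$. So $f$ is equivalent to $z^2+p$. Since $f$ is not simple, the cubic part of $p$ is either zero or the cube of a nonzero linear form.

If it is zero, use the weights $(1,1,2)$. All terms of $p$ have weight at least $4$, and all terms of $z-\zeta$ have weight at least $2$.

Otherwise, make the cubic part $y^3$ by a linear change of $x,y$, and use the weights $(1,2,3)$. The only monomials in $x,y$ of degree at least $4$ and weight less than $6$ are $x^4$, $x^3y$ and $x^5$. None occurs in $p$, since $f$ is not simple. So all terms of $p$ have weight at least $6$.

The only possible term of $\zeta$ of weight less than $3$ is a multiple $\gamma x^2$ of $x^2$. Take $z-\gamma x^2$ as the new third coordinate. Then all terms of $z-\zeta$ have weight at least $3$, so all terms of $f$ have weight at least $6$. ∎

*Proof of Theorem A.* Let $M_f=f^{-1}(\varepsilon)\cap B$ be the Milnor fibre in the given coordinates. Pass to the coordinates of Lemma 6. Then $B$ is still a ball in the sense of §2, and (M) still holds.

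By the last column of the table and Corollary 5, $\overline G=H$. Proposition 4 therefore shows that $M_f$ is good. Goodness is unaffected by returning to the original coordinates. By Lemma 2, $M_f$ contains a good torus for the standard potential in those coordinates. This is an embedded exact Lagrangian torus, primitive in homology and with vanishing Maslov class. ∎

The torus keeps these three properties when a cylindrical end is attached, so the theorem also holds for the completed Milnor fibre.
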